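\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\dD}{\dot\Delta}
\newcommand{\pd}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\bka}[1]{\langle #1\rangle}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title{On the rotating Navier-Stokes equations\\ with arbitrary bounded initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
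We show that the Navier-Stokes equations with Coriolis force on $\R^3$ are solvable, locally in time, for every bounded divergence free initial velocity, and more generally for data in $BMO$ or $\dot B^0_{\infty,\infty}$. The Stokes-Coriolis flow is unbounded on $L^\infty$, and earlier results for non-decaying data restrict the low frequencies. Among velocities of sublinear growth, and with no condition on the pressure, the solution is unique up to a time dependent translation of the frame. It grows at most logarithmically in space, and it is bounded if and only if the linear evolution of the datum is bounded. The main tool is a Duhamel formula written in the frame of a fluid particle. As applications we give an analytic bounded datum which has no bounded solution, show that the frame cannot be selected continuously, and find the sharp amplification of bounded data under fast rotation.
\end{abstract}

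\section{Introduction}\label{sec.intro}

In coordinates rotating about the vertical axis, the velocity $u$ and pressure $p$ of a viscous incompressible fluid obey
\begin{equation}\label{eq.NSC}
\begin{split}
&\pd_t u-\Delta u+u\cdot\nb u+\Om\, e_3\times u+\nb p=0,\\
&\nb\cdot u=0,
\end{split}
\end{equation}
where $\Om\in\R$ is the Coriolis parameter. We study \eqref{eq.NSC} on $\R^3\times(0,T)$ for a divergence free datum $u_0$ which has no decay or periodicity. For periodic and finite energy data see \cite{BMN,CDGG}.

When $\Om=0$, every $u_0\in L^\infty$ generates a bounded local solution, as shown by Giga, Inui and Matsui \cite{GIM}. Kukavica \cite{Ku} proved that any other bounded weak solution is obtained from this one by passing to an accelerated frame. Data which are rougher at small scales are allowed in \cite{KT,KOT}.

Rotation creates a difficulty at large scales. Let $\PP$ be the Leray projection, with symbol $\PP(\xi)=I-\xi\otimes\xi/|\xi|^2$. The projected Coriolis force $\Om\,\PP(e_3\times u)$ is a singular integral of order zero. Unlike the nonlinearity, it carries no derivative to compensate for the singularity of $\PP(\xi)$ at the origin. The linearized problem is solved by the Fourier multiplier $E(t)$ with symbol $e^{-t|\xi|^2}Q(\Om t,\xi)$, where
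\begin{equation}\label{def.Q}
Q(\lambda,\xi)v=\cos\Big(\frac{\lambda\xi_3}{|\xi|}\Big)\PP(\xi)v-\sin\Big(\frac{\lambda\xi_3}{|\xi|}\Big)\frac{\xi}{|\xi|}\times v .
\end{equation}
In \cite{GIMM1}, Giga, Inui, Mahalov and Matsui proved that this flow is unbounded on solenoidal $L^\infty$ fields. They solved \eqref{eq.NSC} for bounded data which have a vertical average and differ from it by an element of $\dot B^0_{\infty,1}$. The space $\dot B^0_{\infty,1}$ was also used by Sawada \cite{Sa} for flows with a linear background. Later work treats Fourier transforms of finite measures and almost periodic data \cite{GIMM2,GIMS,Yo}. All of these hypotheses force the linear evolution to be bounded. To our knowledge it has remained open whether \eqref{eq.NSC} can be solved for a general $u_0\in L^\infty$.

This paper answers that question. The velocity must be allowed to grow at infinity, so that $u\cdot\nb u$ has an unbounded coefficient and the usual fixed point argument does not close. We begin with some notation.

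Fix a radial $\psi\in C_c^\infty(B_2(0))$ with $\psi=1$ on $B_1(0)$. For $j\in\Z$ let $S_j=\psi(2^{-j}D)$ and $\dD_j=S_j-S_{j-1}=\varphi(2^{-j}D)$. Let $\cB$ be the space of tempered distributions for which
\[
\|f\|_{\cB}:=\sup_{j\in\Z}2^{-j}\|\nb S_jf\|_{L^\infty}<\infty .
\]
This seminorm vanishes exactly on constants, and $\cB$ modulo constants is $\dot B^0_{\infty,\infty}$. The kernel of $\nb S_0$ is a Schwartz function of mean zero, so
\[
\|f\|_{\cB}\le C\|f\|_{BMO}\le C\|f\|_{L^\infty}.
\]
We write $\bka x=(1+|x|^2)^{1/2}$. The following definition involves neither the pressure nor any derivative of $u$.

\begin{definition}[Sublinear solutions]\label{def.sol}
Let $0<T<\infty$ and let $u_0\in\cB$ be divergence free. A measurable, divergence free field $u$ on $\R^3\times(0,T)$ is a {\bf sublinear solution} to \eqref{eq.NSC} with datum $u_0$ if:
\begin{enumerate}
\item $|u(x,t)|\le \kappa(t)\bka x^{\alpha}$ for some $0\le\alpha<1$ and $\kappa\in L^4(0,T)$,
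\item for all divergence free $\zeta\in C_c^\infty(\R^3\times[0,T))$,
\begin{equation}\label{eq.weak}
\int_0^T\!\!\int \Big(u\cdot(\pd_t\zeta+\Delta\zeta+u\cdot\nb\zeta)-\Om\,(e_3\times u)\cdot\zeta\Big)\,dx\,dt=-\bka{u_0,\zeta(0)} .
\end{equation}
\end{enumerate}
\end{definition}

For $h\in W^{1,4}(0,T;\R^3)$ with $h(0)=0$, we call
\begin{equation}\label{def.frame}
u^h(x,t)=u(x+h(t),t)-h'(t)
\end{equation}
a {\bf change of frame} of $u$. It is a sublinear solution with the same datum (Lemma \ref{lemma.frame}), because the additional inertial and Coriolis forces are constant in space and hence gradients.

\begin{theorem}\label{thrm.exist}
There is a universal constant $c_0>0$ with the following property. Let $\Om\in\R$, let $u_0\in\cB$ be divergence free, and put $M=\|u_0\|_{\cB}$. Assume that $T>0$ satisfies
\begin{equation}\label{cond.T}
M\sqrt T\,\La^{3/2}\log\La\le c_0,\qquad\text{where }\La=2+|\Om|T .
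\end{equation}
Then there is a sublinear solution $u$ on $(0,T)$ with datum $u_0$ which is continuous on $\R^3\times(0,T]$, smooth in $x$, and satisfies $u(t)\to u_0$ in $\cD'(\R^3)$ as $t\to0^+$. For $0<t\le T$ and $m\ge1$,
\begin{gather}
\|u(t)\|_{\cB}\le C\La^{3/2}M,\qquad \|\nb^m u(t)\|_{L^\infty}\le C_m\La^{3/2}M\,t^{-m/2},\label{ineq.main}\\
|u(x,t)-S_0u_0(0)|\le C\La^{3/2}M\log(2+|x|+t^{-1}).\label{ineq.growth}
\end{gather}
In particular, \eqref{eq.NSC} is locally solvable for every divergence free $u_0\in L^\infty(\R^3)$.
\end{theorem}

The next theorem describes all other solutions.

\begin{theorem}\label{thrm.unique}
Let $u_0$, $T$ and $u$ be as in Theorem \ref{thrm.exist}. The sublinear solutions on $(0,T)$ with datum $u_0$ are exactly the changes of frame $u^h$.
\end{theorem}

We finally identify the unbounded part of $u$. For $u_0\in\cB$, the linear evolution is defined only up to a function of time. We normalize it by
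\begin{equation}\label{def.U}
U(z,t)=\sum_{j\in\Z}\Big(E(t)\dD_ju_0(z)-E(t)\dD_ju_0(0)\Big),\qquad t>0 ,
\end{equation}
and check convergence in Section \ref{sec.linear}. Let $X(z,t)$ be the particle trajectories, that is, $\pd_tX=u(X,t)$ and $X(z,0)=z$. By \eqref{cond.T}--\eqref{ineq.growth} they are well defined, and each $X(\cdot,t)$ is a bi-Lipschitz bijection of $\R^3$ with a universal constant.

\begin{theorem}\label{thrm.structure}
Let $u_0$, $T$ and $u$ be as in Theorem \ref{thrm.exist}. For all $z\in\R^3$ and $0<t\le T$,
\begin{equation}\label{ineq.structure}
\big|u(X(z,t),t)-u(X(0,t),t)-U(z,t)\big|\le C\La^3(\log\La)M^2\sqrt t .
\end{equation}
Consequently:
\begin{itemize}
\item a solution in $L^\infty(\R^3\times(0,T))$ with datum $u_0$ exists if and only if $U\in L^\infty(\R^3\times(0,T))$;
\item if $u_0\in BMO$, then $\sup_{0<t\le T}\|u(t)\|_{BMO}<\infty$.
\end{itemize}
\end{theorem}

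\bigskip
\noindent{\bf Comments on Theorems \ref{thrm.exist}, \ref{thrm.unique} and \ref{thrm.structure}}
\begin{enumerate}
\item For the data of \cite{GIMM1}, $U$ is bounded, since $E(t)$ acts as the heat flow on the vertical average and the dyadic blocks of the remainder are summable. Theorem \ref{thrm.structure} replaces this sufficient condition for a bounded solution by a necessary and sufficient one.

\item The logarithmic growth in $x$ allowed by \eqref{ineq.growth} does occur for bounded data (Theorem \ref{thrm.log}). So the problem cannot be solved within $L^\infty$, whatever pressure is used.

\item The restriction $\alpha<1$ is sharp for uniqueness. For any smooth $f$ with $f(0)=0$, the field $f(t)(x_1,-x_2,0)$ solves \eqref{eq.NSC} with zero datum and a quadratic pressure.

\item When $\Om=0$, the mild formulation singles out one frame. Equivalently, one can require a local pressure expansion, see Bradshaw and Tsai \cite{BT} and Fern\'andez-Dalgo and Lemari\'e-Rieusset \cite{FL2}. When $\Om\ne0$, no selection rule is both continuous on $L^\infty$ and consistent with the finite energy theory (Theorem \ref{thrm.frame}).

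\item The factor $\La^{3/2}$ in the gradient bound is optimal (Theorem \ref{thrm.fast}). It enters \eqref{cond.T} only once, although the propagator acts on both the datum and the nonlinearity. For fixed $M$ and large $|\Om|$, we obtain $T\sim|\Om|^{-3/4}$ up to a logarithm. Our results are local in time, and we do not claim that this lifespan is optimal.
\end{enumerate}

The main idea is to estimate the solution near each point in the frame of the particle which arrives there. In that frame the velocity vanishes at the center and grows logarithmically away from it, at a rate controlled by the frame independent quantity $\|u\|_\cB$. Moving frames were used to absorb a $BMO$ drift by Caffarelli and Vasseur \cite{CV}. We combine them with Duhamel's formula and with $L^2$ averages over balls adapted to the distance travelled by inertial waves.

The averages are introduced in Section \ref{sec.linear}, and the a priori estimate is proved in Section \ref{sec.apriori}. Section \ref{sec.exist} contains the construction of $u$. Uniqueness follows from a weighted energy estimate, a method used for growing solutions in \cite{FL1,CK}. The pressure bound which it requires is given in Section \ref{sec.poisson}, and Theorems \ref{thrm.unique} and \ref{thrm.structure} are proved in Section \ref{sec.unique}. The applications are in Section \ref{sec.applications}.

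We use the convention $\div(a\otimes b)=\pd_i(a_ib)$ and sum over repeated indices. We write $H^\infty=\bigcap_mH^m(\R^3)$ and $\osc f=\sup_{x,y}|f(x)-f(y)|$. The constants in the theorems above and in Sections \ref{sec.linear} and \ref{sec.apriori} do not depend on $\Om$, $T$ or the data.

\section{The linear flow of non-decaying fields}\label{sec.linear}

We first record three properties of $\cB$. By Bernstein's inequality,
\begin{equation}\label{ineq.blocks}
\sup_j\|\dD_jf\|_{L^\infty}\le C\|f\|_\cB,
\end{equation}
and the reverse inequality holds for $f\in L^2$. Next,
\begin{equation}\label{ineq.log}
|S_jf(x)-S_jf(z)|\le C\|f\|_\cB\log(2+2^j|x-z|).
\end{equation}
To see this, let $i\le j$ be the largest integer with $2^i|x-z|\le1$ and write $S_jf=S_if+\sum_{i<k\le j}\dD_kf$. Finally, because $|S_if(x)-S_if(0)|\le C2^i|x|\,\|f\|_\cB$,
\begin{equation}\label{eq.series}
f=S_0f(0)+\sum_{j\le0}\big(\dD_jf-\dD_jf(0)\big)+\sum_{j>0}\dD_jf .
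\end{equation}
The terms of the first sum are bounded by $C2^j|x|\,\|f\|_\cB$, and those of the second satisfy $|\bka{\dD_jf,\zeta}|\le C2^{-j}\|f\|_\cB\|\nb\zeta\|_{L^1}$. So both sums converge in $\cD'$, uniformly on bounded subsets of $\cB$.

Now fix any $T>0$ and let $\La=2+|\Om|T$. Up to time $T$, an inertial wave of frequency $2^j$ travels a distance at most of order
\[
r_j=\La2^{-j}.
\]
Accordingly, we define
\[
|f|_{j,z}=\bigg(\frac1{r_j^{3}}\int|f(x)|^2\Big\langle\frac{x-z}{r_j}\Big\rangle^{-4}dx\bigg)^{1/2},\qquad |f|_j=\sup_{z\in\R^3}|f|_{j,z}.
\]
A decomposition into cubes of side $r_j$ shows that $|f|_j$ is comparable to the supremum of the $L^2$ averages of $f$ over balls of radius $r_j$. The same is true if the exponent $4$ is replaced by $7/2$. Covering large balls by smaller ones, we obtain
\begin{equation}\label{ineq.averages}
|f|_j\le C\|f\|_{L^\infty},\qquad |f|_j\le C|f|_k\ \ (k\ge j-3),\qquad \Big|\Big\langle\frac{\cdot-z}{r_j}\Big\rangle^{1/4}f\Big|_{j,z}\le C|f|_j .
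\end{equation}

\begin{lemma}\label{lemma.linear}
Let $j\in\Z$, $z\in\R^3$ and $0\le t\le T$. Then
\begin{equation}\label{ineq.linear}
|E(t)\dD_jf|_{j,z}\le Ce^{-c4^jt}|f|_{j,z},\qquad |E(t)\dD_j\div F|_{j,z}\le C2^je^{-c4^jt}|F|_{j,z}.
\end{equation}
If $\hat f$ is supported in $\{|\xi|\le2^{j+1}\}$, then
\begin{equation}\label{ineq.bernstein}
|f(z)|\le C\La^{3/2}|f|_{j,z}.
\end{equation}
\end{lemma}

\begin{proof}
In the variable $y=(x-z)/r_j$, the norm $|f|_{j,z}$ is a constant multiple of $\|\hat f\|_{H^{-2}}$, and $E(t)\dD_j$ has the symbol
\[
\mu(\eta)=e^{-4^jt|\eta/\La|^2}\varphi(\eta/\La)\,Q(\Om t,\eta).
\]
On its support $\La/2\le|\eta|\le2\La$. There, by \eqref{def.Q},
\[
|\nb_\eta^mQ(\Om t,\eta)|\le C(1+|\Om|t)^m|\eta|^{-m}\le C\qquad(m=0,1,2).
\]
Hence $\|\mu\|_{W^{2,\infty}}\le Ce^{-c4^jt}$. This bounds multiplication by $\mu$ on $H^2$ and, by duality, on $H^{-2}$. The divergence contributes a further factor $i2^j\eta/\La$, and \eqref{ineq.linear} follows.

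For \eqref{ineq.bernstein}, write $f=S_{j+1}f=K*f$. Since $r_j\ge2^{-j}$, we have $\|\bka{\cdot/r_j}^2K\|_{L^2}\le C2^{3j/2}$. The Cauchy-Schwarz inequality gives $|f(z)|\le C(2^jr_j)^{3/2}|f|_{j,z}$.
\end{proof}

We apply the lemma to $f=(\dD_{j-1}+\dD_j+\dD_{j+1})u_0$, for which $\dD_jf=\dD_ju_0$. For $0\le t\le T$ this gives
\begin{equation}\label{ineq.data}
|E(t)\dD_ju_0|_j\le Ce^{-c4^jt}\|u_0\|_\cB,\qquad \|E(t)\dD_ju_0\|_{L^\infty}\le C\La^{3/2}e^{-c4^jt}\|u_0\|_\cB .
\end{equation}
By Bernstein's inequality, the $j$-th term of \eqref{def.U} is bounded by $C\La^{3/2}2^je^{-c4^jt}|z|\,\|u_0\|_\cB$. So $U$ is well defined and continuous for $t>0$.

\section{Estimates in the frame of a particle}\label{sec.apriori}

A divergence free $u_0\in H^\infty$ generates a unique maximal solution $u\in C^1([0,T^*);H^\infty)$ of
\[
\pd_tu-\Delta u+\Om\,\PP(e_3\times u)=-\PP\div(u\otimes u),
\]
and $T^*<\infty$ only if $\int_0^{T^*}\|\nb u\|_{L^\infty}dt=\infty$. The classical proof \cite[Ch.~3]{MB} applies, since the Coriolis term drops out of every $H^m$ energy estimate. We call $u$ the {\bf finite energy solution}. The following bounds for it do not involve its energy.

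\begin{theorem}\label{thrm.apriori}
There is a universal $c_1>0$ so that the following holds. Let $u_0\in H^\infty$ be divergence free with $\|u_0\|_\cB\le M$, and assume $M\sqrt T\La^{3/2}\log\La\le c_1$. Then $T^*>T$. For $0\le t\le T$, $j\in\Z$ and $\beta\ge1$,
\begin{equation}\label{ineq.apriori}
\|\dD_ju(t)\|_{L^\infty}\le C_\beta\La^{3/2}M(1+4^jt)^{-\beta},
\end{equation}
and \eqref{ineq.main} holds. Moreover, the trajectories $X$ of $u$ satisfy
\begin{equation}\label{ineq.particle}
|u(X(z,t),t)-E(t)u_0(z)|\le C\La^3(\log\La)M^2\sqrt t\qquad(z\in\R^3).
\end{equation}
\end{theorem}

\begin{proof}
Let $A=\La^{3/2}$ and $L=\log\La$. For $T'\le T$ with $T'<T^*$, put
\[
N_\beta=\sup_{0\le t\le T'}\ \sup_{j\in\Z}\ (1+4^jt)^\beta|\dD_ju(t)|_j,\qquad N=N_1 .
\]
These numbers are finite and depend continuously on $T'$, because $u$ is continuous with values in $H^\infty$. By \eqref{ineq.bernstein} and the reverse of \eqref{ineq.blocks},
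\begin{equation}\label{ineq.N}
\|\dD_ju(t)\|_{L^\infty}\le CAN_\beta(1+4^jt)^{-\beta},\qquad\|u(t)\|_\cB\le CAN .
\end{equation}

\emph{1. The Duhamel formula.} Let $h$ be any $C^1$ path with $h(0)=0$. Put $\tilde u(x,t)=u(x+h(t),t)$ and $v=\tilde u-h'$. Since $h'\cdot\nb\tilde u$ is divergence free and $v\cdot\nb\tilde u=\div(v\otimes v)$,
\begin{equation}\label{eq.moving}
\pd_t\tilde u-\Delta\tilde u+\Om\,\PP(e_3\times\tilde u)=-\PP\div(v\otimes v).
\end{equation}
All terms here belong to $H^\infty$. Therefore
\begin{equation}\label{eq.duhamel}
\dD_j\tilde u(t)=E(t)\dD_ju_0-D_j(t),\qquad D_j(t)=\int_0^tE(t-s)\dD_j\div(v\otimes v)(s)\,ds .
\end{equation}
We now fix $z\in\R^3$ and choose $h(t)=X(z,t)-z$. Then
\[
v(z,s)=0\qquad\text{for all }s .
\]

\emph{2. The nonlinear term.} Fix $j\in\Z$ and $s\in(0,T']$, and let $\sigma=4^js$. Split $v(s)=a+b$, where
\[
a=S_{j-4}v(s),\qquad b=\sum_{k\ge j-3}\dD_k\tilde u(s).
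\]
The spectrum of $a\otimes a$ lies in $\{|\xi|\le2^{j-2}\}$, so $\dD_j(a\otimes a)=0$. We may thus replace $v\otimes v$ in $D_j$ by
\[
F=a\otimes b+b\otimes a+b\otimes b .
\]
For $\beta\ge1$ we have
\[
\sum_{k\ge j-3}(1+4^ks)^{-\beta}\le C_\beta(1+\sigma)^{-\beta}\log(2+\sigma^{-1}).
\]
Hence \eqref{ineq.averages} and \eqref{ineq.N} give
\[
|b|_j\le C_\beta N_\beta(1+\sigma)^{-\beta}\log(2+\sigma^{-1}),\qquad\|b\|_{L^\infty}\le CAN\log(2+\sigma^{-1}).
\]
By the choice of frame, $a(z)=-b(z)$. So \eqref{ineq.log} and \eqref{ineq.N} imply
\[
|a(x)|\le\|b\|_{L^\infty}+CAN\log(2+2^j|x-z|).
\]
Since $2^j=\La/r_j$, it follows that
\[
|a(x)|+|b(x)|\le CALN\log(2+\sigma^{-1})\Big\langle\frac{x-z}{r_j}\Big\rangle^{1/4}.
\]
We use this for one factor in each term of $F$, and the last inequality in \eqref{ineq.averages} for the remaining factor $b$. The result is
\[
|F|_{j,z}\le C_\beta ALNN_\beta(1+\sigma)^{-\beta}\log^2(2+\sigma^{-1}).
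\]
Let $\tau=4^jt$. By Lemma \ref{lemma.linear},
\[
|D_j(t)|_{j,z}\le C_\beta ALNN_\beta\,2^{-j}\int_0^\tau e^{-c(\tau-\sigma)}(1+\sigma)^{-\beta}\log^2(2+\sigma^{-1})\,d\sigma .
\]
The integral is at most $C_\beta\min\{\tau^{3/4},\tau^{-\beta}\}$, as one sees for $\tau\geq1$ by splitting it at $\tau/2$. Also $2^{-j}=\sqrt t\,\tau^{-1/2}$. We conclude that
\begin{equation}\label{ineq.Dj}
|D_j(t)|_{j,z}\le C_\beta AL\sqrt t\,NN_\beta\min\big\{(4^jt)^{1/4},(4^jt)^{-\beta-1/2}\big\}.
\end{equation}

\emph{3. Closing the estimate.} Note that $|\dD_j\tilde u(t)|_{j,z}=|\dD_ju(t)|_{j,X(z,t)}$, and that $X(\cdot,t)$ maps $\R^3$ onto itself. Taking the supremum over $z$ and using \eqref{ineq.data}, \eqref{eq.duhamel} and \eqref{ineq.Dj}, we get
\begin{equation}\label{ineq.bootstrap}
N_{\beta+1/2}\le C_\beta\big(M+AL\sqrt T\,NN_\beta\big).
\end{equation}
In particular $N\le N_{3/2}\le C_*(M+AL\sqrt TN^2)$, where we take the universal constant $C_*$ so large that also $N\le C_*M$ when $T'=0$. If $4C_*^2c_1<1$, continuity in $T'$ gives $N\le2C_*M$ for every admissible $T'$. Then $AL\sqrt TN\le1$, and iterating \eqref{ineq.bootstrap} yields $N_\beta\le C_\beta M$ for all $\beta\geq1$.

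By \eqref{ineq.N}, this proves \eqref{ineq.apriori} and the first bound in \eqref{ineq.main} on $[0,T']$. The second follows by multiplying \eqref{ineq.apriori}, with $\beta=m$, by $2^{jm}$ and summing over $j$. The case $m=1$ is integrable in time, so $T^*>T$ and we may take $T'=T$.

Finally, $u(X(z,t),t)-E(t)u_0(z)=-\sum_jD_j(t)(z)$. By \eqref{ineq.bernstein} and \eqref{ineq.Dj} with $\beta=1$, this sum is bounded by $CA^2LM^2\sqrt t$.
\end{proof}

\section{Construction of the solution}\label{sec.exist}

We need two preliminary facts.

\begin{lemma}\label{lemma.frame}
If $u$ is a sublinear solution with datum $u_0$, then so is every change of frame $u^h$. Moreover $(u^{h_1})^{h_2}=u^{h_1+h_2}$.
\end{lemma}

\begin{proof}
The growth bound and the composition rule are immediate. Let $\zeta$ be as in \eqref{eq.weak}. Approximating $h$ in $W^{1,4}$ by smooth paths, we may use $\zeta(x-h(t),t)$ as a test field for $u$. With $\tilde u=u^h+h'$, a change of variables gives
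\[
\int_0^T\!\!\int\Big(\tilde u\cdot(\pd_t\zeta+\Delta\zeta+u^h\cdot\nb\zeta)-\Om\,(e_3\times\tilde u)\cdot\zeta\Big)\,dx\,dt=-\bka{u_0,\zeta(0)} .
\]
A compactly supported divergence free field has mean zero, and so does $u^h\cdot\nb\zeta$. We may therefore replace $\tilde u$ by $u^h$.
\end{proof}

\begin{lemma}\label{lemma.approx}
Let $u_0\in\cB$ be divergence free. There are divergence free Schwartz fields $u_0^n$ such that $\|u_0^n\|_\cB\le C\|u_0\|_\cB$ and, for each $j$, $\dD_ju_0^n\to\dD_ju_0$ pointwise.
\end{lemma}

\begin{proof}
Let $\chi$ be a real Schwartz function with $\chi(0)=1$ and $\hat\chi$ supported in $B_1(0)$. Define
\[
u_0^n=\sum_{|k|\le n}\PP\big(\chi(2^{-n-2}\,\cdot)\,\dD_ku_0\big).
\]
The $k$-th term has spectrum in $\{2^{k-2}\le|\xi|\le2^{k+2}\}$. So it is a Schwartz field, and it contributes to $\dD_ju_0^n$ only if $|j-k|\le3$. The kernel of $\dD_j\PP$ has an $L^1$ norm independent of $j$. This gives the bound and, by dominated convergence, $\dD_ju_0^n\to\dD_j\PP u_0=\dD_ju_0$.
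\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm.exist}]
Let $u^n$ be the finite energy solution with datum $u_0^n$. If $c_0$ is small enough, Theorem \ref{thrm.apriori} applies to every $u^n$ on $[0,T]$, with $CM$ in place of $M$. The fields $u^n$ need not be locally bounded uniformly in $n$, so we change frame. Put $V=S_0u_0(0)$, solve
\[
h_n'(t)=S_0u^n(h_n(t),t)-V,\qquad h_n(0)=0,
\]
and let $v^n=(u^n)^{h_n}$. Then $v^n$ satisfies \eqref{ineq.main} and \eqref{ineq.apriori}, and
\begin{equation}\label{eq.normal}
S_0v^n(0,t)=V\qquad(0\le t\le T).
\end{equation}
Estimating $S_0v^n$ by \eqref{ineq.log} and $\sum_{j>0}\dD_jv^n$ by \eqref{ineq.apriori}, we see that $v^n$ also satisfies \eqref{ineq.growth}.

By \eqref{eq.moving},
\[
\pd_t\dD_jv^n=\dD_j\PP\big(\Delta v^n-\Om\,e_3\times v^n-\div(v^n\otimes v^n)\big),
\]
where $\dD_j\PP$ is convolution with a Schwartz kernel of mean zero. For fixed $j$, the right hand side is $O(\log^2(2+|x|+t^{-1}))$ uniformly in $n$. Hence $\dD_jv^n$ is bounded and equicontinuous on compact subsets of $\R^3\times[0,T]$. We pass to a subsequence along which it converges locally uniformly there for every $j$.

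By \eqref{ineq.apriori}, the series \eqref{eq.series} for $v^n(t)$ converges on compact subsets of $\R^3\times(0,T]$, uniformly in $n$. In view of \eqref{eq.normal}, $v^n$ converges locally uniformly on $\R^3\times(0,T]$ to a continuous field $u$. The bounds \eqref{ineq.main} and \eqref{ineq.growth} pass to the limit. So does \eqref{eq.normal}, and $\dD_ju=\lim\dD_jv^n$, by dominated convergence.

Since $\dD_jv^n(0)=\dD_ju_0^n$, each $\dD_ju$ extends continuously to $t=0$ with the value $\dD_ju_0$. The series \eqref{eq.series} converges in $\cD'$ uniformly on bounded subsets of $\cB$. Therefore $v^n(0)\to u_0$ as $n\to\infty$ and $u(t)\to u_0$ as $t\to0^+$, both in $\cD'$.

By Lemma \ref{lemma.frame}, $v^n$ satisfies \eqref{eq.weak} with datum $u_0^n$, and hence with datum $v^n(0)$, which differs from it by a constant. Dominated convergence gives \eqref{eq.weak} for $u$. Finally, \eqref{ineq.growth} implies the first condition of Definition \ref{def.sol} for every $\alpha\in(0,1)$.
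\end{proof}

\section{A Poisson equation with growing source}\label{sec.poisson}

In the local pressure expansion \cite{LR,BT}, the contribution of distant sources is made convergent by subtracting its value at a base point. This does not suffice here, because the Coriolis part of the pressure can grow faster than linearly. We subtract the Taylor polynomial of degree one. The resulting estimate is of the same type as McOwen's weighted estimates for the Laplacian \cite{Mc}, and we include its short proof. Let
\[
\|f\|_{L^2_\gamma}^2=\int|f(x)|^2\bka x^{-\gamma}\,dx .
\]

\begin{lemma}\label{lemma.pressure}
Let $3<\gamma<5$. There is a bounded linear map $(F,g)\mapsto q$ from $L^2_{\gamma+2}\times L^2_\gamma$ to $L^2_{\gamma+2}$ such that
\[
-\Delta q=\pd_i\pd_lF_{il}+\div g\qquad\text{in }\cD'(\R^3).
\]
\end{lemma}

\begin{proof}
For $k\ge0$ let $B^k=B_{2^k}(0)$ and $[f]_k=2^{-3k/2}\|f\|_{L^2(B^k)}$. Let $\cA_0=B^0$ and $\cA_k=B^k\setminus B^{k-1}$ for $k\geq1$. Denote by $F^k$ and $g^k$ the restrictions of $F$ and $g$ to $\cA_k$, extended by zero. Put $d_k=[F^k]_k+2^k[g^k]_k$ and $\theta=(\gamma-1)/2\in(1,2)$. Then
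\begin{equation}\label{eq.dyadic}
\|f\|_{L^2_{\gamma+2}}^2\approx\sum_{n\ge0}\big(2^{-\theta n}[f]_n\big)^2,\qquad
\sum_{k\ge0}\big(2^{-\theta k}d_k\big)^2\approx\|F\|_{L^2_{\gamma+2}}^2+\|g\|_{L^2_\gamma}^2 .
\end{equation}
With $R_i$ the Riesz transforms and $\Gamma(x)=1/(4\pi|x|)$, the function
\[
q_k=R_iR_lF_{il}^k+\pd_i\Gamma*g_i^k
\]
solves the equation with sources $F^k$ and $g^k$.

If $n\ge k-1$, the $L^2$ bound for $R_iR_l$ and Young's inequality give
\[
[q_k]_n\le C2^{-3n/2}\big(\|F^k\|_{L^2}+2^n\|g^k\|_{L^2}\big)\le Cd_k .
\]
For $k\ge1$, $q_k$ is harmonic in $B^{k-1}$. Hence $|\nb^mq_k(x)|\le C2^{-mk}d_k$ for $|x|\le2^{k-2}$ and $m\le2$. Let $P_k$ be its Taylor polynomial of degree one at the origin, and let $P_0=0$. We use Taylor's theorem when $n\le k-2$, and estimate $q_k$ and $P_k$ separately otherwise. This gives
\[
[q_k-P_k]_n\le C\min\{2^{n-k},2^{2(n-k)}\}\,d_k\qquad(n,k\ge0).
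\]
Because $1<\theta<2$, the sequence $2^{-\theta i}\min\{2^i,2^{2i}\}$ is summable over $i\in\Z$. By \eqref{eq.dyadic} and Young's inequality for sequences, $q=\sum_k(q_k-P_k)$ converges in $L^2_{\gamma+2}$ and obeys the required bound. It solves the equation since each $P_k$ is harmonic.
\end{proof}

\section{Sublinear solutions differ by a change of frame}\label{sec.unique}

Lemma \ref{lemma.pressure} leaves the linear part of the pressure undetermined. We will choose the frame so that this part does no work in the weighted energy balance. Constants in this section may depend on $\Om$, $T$ and the solutions.

\begin{proof}[Proof of Theorem \ref{thrm.unique}]
By Lemma \ref{lemma.frame}, it suffices to show that a given sublinear solution $\bar u$ with datum $u_0$ agrees with $u$ after a change of frame in each. Choose $\alpha\in(0,1)$ and $\kappa\ge1$ which serve for both solutions in Definition \ref{def.sol}. Fix
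\[
3+2\alpha<\gamma<5,
\]
and let $\phi$ be the multiple of $\bka x^{-\gamma}$ with $\int\phi\,dx=1$.

\emph{1. Choice of frame.} The field $W(y,t)=\int\phi(x-y)u(x,t)\,dx$ satisfies $|W|+|\nb_yW|\le C\kappa(t)\bka y$. So $h'=W(h,t)$, $h(0)=0$, has a solution in $W^{1,4}(0,T)$, and $\int\phi\,u^h(t)\,dx=0$ for almost every $t$. We replace $u$ by $u^h$, treat $\bar u$ in the same way, and enlarge $\kappa$ by a constant factor. We still have $\|\nb u(t)\|_{L^\infty}\le Ct^{-1/2}$. The difference $w=\bar u-u$ satisfies
\begin{equation}\label{eq.gauge}
\int\phi\,w(t)\,dx=0,\qquad\|w(t)\|_{L^2_\gamma}\le C\kappa(t)\qquad\text{for a.e. }t .
\end{equation}

\emph{2. The pressure.} Let $F=\bar u\otimes w+w\otimes u$ and $g=\Om\,e_3\times w$, and let $q(t)$ be given by Lemma \ref{lemma.pressure}. Since $|F|\le2\kappa\bka x|w|$,
\begin{equation}\label{ineq.q}
\|F(t)\|_{L^2_{\gamma+2}}+\|g(t)\|_{L^2_\gamma}+\|q(t)\|_{L^2_{\gamma+2}}\le C\kappa(t)\|w(t)\|_{L^2_\gamma}\le C\kappa(t)^2 .
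\end{equation}
Note that $\kappa^2\in L^2(0,T)$. Consider the distribution
\[
H(t)=w(t)-\int_0^t\big(\Delta w-\div F-g-\nb q\big)\,ds .
\]
For almost every $t$ it is divergence free, by the equation for $q$, and it annihilates divergence free test fields, by \eqref{eq.weak}. So $H(t)$ is harmonic. Let $\eta_R$ be a radial mollifier supported in $B_R(0)$. The mean value property gives $\nb H(t)=\nb\eta_R*H(t)$. The averages of $|w|$ and $|g|$ over $B_{2R}(0)$ are $O(\kappa R^\alpha)$, and those of $|F|$ and $|q|$ are $O(\kappa^2R^\theta)$, where $\theta=(\gamma-1)/2<2$. Placing all derivatives on $\eta_R$, we get for $R\ge\bka x$ that
\[
|\nb H(x,t)|\le C\kappa(t)\big(R^{\alpha-1}+R^{\theta-2}\big).
\]
Letting $R\to\infty$ shows that $H$ depends only on $t$.

We now pair $H(t)$ with $\phi$, which is permitted by \eqref{ineq.q}. By \eqref{eq.gauge},
\[
H_l(t)=-\int_0^t\!\!\int\big(w_l\Delta\phi+F_{il}\pd_i\phi-g_l\phi+q\,\pd_l\phi\big)\,dx\,ds .
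\]
Thus $H\in W^{1,2}(0,T)$ and $H(0)=0$. We have shown that $w$ solves
\begin{equation}\label{eq.w}
\pd_tw-\Delta w=-\div F-\nb q-g+H'(t),\qquad w(0)=0 .
\end{equation}

\emph{3. The energy estimate.} For any $\chi\in C_c^\infty(\R^3)$, the field $\chi w\in L^2(0,T;L^2)$ solves a heat equation with zero datum and a source in $L^2(0,T;H^{-1})$. Hence $w\in C([0,T];L^2_{\rm loc})\cap L^2(0,T;H^1_{\rm loc})$, and \eqref{eq.w} may be tested with $w$ times a cutoff.

Take $0\le\chi\le1$ equal to one near the origin, and let $\phi_R=\phi\,\chi(\cdot/R)$ for $R\ge1$. Then $\bka x|\nb\phi_R|+|\Delta\phi_R|\le C\phi$. Put $y_R(t)=\int|w(t)|^2\phi_R\,dx$. Since $g\cdot w=0$,
\[
\begin{split}
y_R(t)\le{}&\int_0^t\!\!\int\Big(|w|^2(\Delta\phi_R+\bar u\cdot\nb\phi_R)+2q\,w\cdot\nb\phi_R\Big)\,dx\,ds\\
&+2\int_0^t\!\!\int\big(H'-w\cdot\nb u\big)\cdot w\,\phi_R\,dx\,ds .
\end{split}
\]
By \eqref{ineq.q} and the Cauchy-Schwarz inequality,
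\[
y_R(t)\le C\int_0^t\kappa\|w\|_{L^2_\gamma}^2\,ds+C\int_0^ts^{-1/2}y_R(s)\,ds+\delta_R,
\]
where $\delta_R=2\int_0^T|H'|\,|\int w\phi_R\,dx|\,ds$. The first integral is finite because $\kappa\in L^3$. By \eqref{eq.gauge} and dominated convergence, $\delta_R\to0$ as $R\to\infty$. We remove the second integral by Gr\"onwall's lemma and then let $R\to\infty$. This gives
\[
\|w(t)\|_{L^2_\gamma}^2\le C\int_0^t\kappa(s)\|w(s)\|_{L^2_\gamma}^2\,ds .
\]
A second application of Gr\"onwall's lemma shows that $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm.structure}]
We return to the approximations of Section \ref{sec.exist}. If $X^n$ denotes the trajectories of $u^n$, then those of $v^n$ are $Y^n=X^n-h_n$. Subtracting \eqref{ineq.particle} at the points $z$ and $0$ removes $h_n'$ and gives
\[
\big|v^n(Y^n(z,t),t)-v^n(Y^n(0,t),t)-U^n(z,t)\big|\le C\La^3(\log\La)M^2\sqrt t ,
\]
with a universal $C$. Here $U^n$ is defined by \eqref{def.U} with $u_0^n$ in place of $u_0$. By Lemma \ref{lemma.approx}, \eqref{ineq.data} and dominated convergence, $U^n\to U$ pointwise. By the uniform gradient bound and Gr\"onwall's lemma,
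\[
|Y^n(z,t)-X(z,t)|\le C\int_0^T|(v^n-u)(X(z,s),s)|\,ds\to0 .
\]
Passing to the limit proves \eqref{ineq.structure}.

Since $X(\cdot,t)$ is onto, \eqref{ineq.structure} shows that $|\osc u(t)-\osc U(t)|$ is bounded on $(0,T]$. If $U$ is bounded, then so is $u$, because $S_0u(0,t)=S_0u_0(0)$. Conversely, a bounded solution is a change of frame of $u$ by Theorem \ref{thrm.unique}. Then $\osc u(t)$ is essentially bounded, and so is $U$, because $U(0,t)=0$.

Finally, the symbols of $E(t)$ satisfy the Mikhlin conditions uniformly for $0<t\le T$, so these operators are uniformly bounded on $BMO$. If $u_0\in BMO$, its image has the same dyadic blocks as $U(t)$, and both lie in $\cB$. They therefore agree up to a constant. Composition with a bi-Lipschitz map preserves $BMO$, and the last assertion follows from \eqref{ineq.structure}.
\end{proof}

\section{Applications}\label{sec.applications}

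The estimates \eqref{ineq.structure} and \eqref{ineq.particle} transfer information from the linear flow to the nonlinear one. We give three examples.

\subsection{A bounded datum with no bounded solution}

Let $J_2(\lambda)=\frac1{2\pi}\int_0^{2\pi}\cos(\lambda\sin\vartheta)\cos2\vartheta\,d\vartheta$ be the Bessel function of order two. Its zeros are isolated.

\begin{theorem}\label{thrm.log}
Let $\Om\ne0$, let
\[
u_0(x)=\frac{x_1^2-x_3^2}{1+x_1^2+x_3^2}\,e_2 ,
\]
and let $T$ satisfy \eqref{cond.T}. Every sublinear solution with datum $u_0$ satisfies
\[
\limsup_{|x|\to\infty}\frac{|u(x,t)|}{\log|x|}\ge2|J_2(\Om t)|\qquad\text{for a.e. }t\in(0,T).
\]
In particular, there is no bounded solution on any time interval.
\end{theorem}

\begin{proof}
Fix $t\in(0,T)$, on which the constants below may depend. The datum is a function of $y=(x_1,x_3)$, so multipliers act on it through their restrictions to $\xi_2=0$. We work in this plane and write $\xi=|\xi|(\cos\vartheta,\sin\vartheta)$. By \eqref{def.Q}, the second component evolves by the multiplier $e^{-t|\xi|^2}\cos(\Om t\sin\vartheta)$.

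That component of $u_0$ differs from $g=(x_1^2-x_3^2)/|y|^2$ by an element of $L^2(\R^2)$. By Bernstein's inequality the difference makes a bounded contribution to \eqref{def.U}, as do the terms with $j>0$. We have $2g=(\pd_1^2-\pd_3^2)(|y|^2\log|y|)$ and $\Delta^2(|y|^2\log|y|)=8\pi\delta$. Hence $\hat g=-4\pi|\xi|^{-2}\cos2\vartheta$ away from the origin. It follows that
\[
U_2(x,t)=\sum_{j\le0}\big(G_j(2^jy)-G_j(0)\big)+O(1),
\]
where
\[
\hat G_j(\xi)=-4\pi e^{-4^jt|\xi|^2}\varphi(\xi)\cos(\Om t\sin\vartheta)\frac{\cos2\vartheta}{|\xi|^2}.
\]
The functions $G_j$, $j\le0$, are bounded in the Schwartz class. Since $\int_0^\infty\varphi(\rho)\,d\rho/\rho=\log2$,
\[
G_j(0)=\frac1{4\pi^2}\int\hat G_j\,d\xi=-2J_2(\Om t)\log2+O(4^j).
\]
The terms with $2^j|y|\le1$ have a bounded sum. There remain $\log_2\bka y+O(1)$ indices, and for these the sum of $|G_j(2^jy)|$ is bounded. Therefore
\[
U_2(x,t)=2J_2(\Om t)\log\bka y+O(1).
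\]
We insert $z=(z_1,0,0)$ in \eqref{ineq.structure} and let $z_1\to\infty$, noting that $|X(z,t)|\approx|z|$. This proves the claim for the solution of Theorem \ref{thrm.exist}, and Theorem \ref{thrm.unique} extends it to all others.
\end{proof}

\subsection{The frame cannot be selected continuously}

One might hope to remove the freedom in Theorem \ref{thrm.unique} by a condition at infinity which finite energy solutions satisfy. The next result shows that any such selection is discontinuous at $u_0=0$.

\begin{theorem}\label{thrm.frame}
Let $\Om\ne0$ and $T>0$. There are divergence free Schwartz data with $\|u_0^n\|_{L^\infty}\to0$, and a smooth $V:[0,T]\to\R^3$ with $V(0)=0$ and $V'(0)\ne0$, such that the finite energy solutions satisfy $u^n(\cdot,t)\to V(t)$ locally uniformly for each $t\in(0,T]$.
\end{theorem}

\begin{proof}
For $i=1,3$, let $\rho_i\ge0$ be smooth, even in each coordinate, supported near $\pm e_i$, and normalized by $\int\rho_i\PP_{22}\,d\xi=1$. Define a real divergence free Schwartz field by $\hat f=(\rho_3-\rho_1)\PP(\xi)e_2$, and let
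\[
V(t)=\frac1{(2\pi)^3}\int Q(\Om t,\xi)\hat f(\xi)\,d\xi .
\]
Then $V(0)=f(0)=0$. By \eqref{def.Q},
\[
V_1'(0)=\frac{\Om}{(2\pi)^3}\int(\rho_3-\rho_1)\frac{\xi_3^2}{|\xi|^2}\,d\xi ,
\]
which is nonzero if the supports are small enough. Put
\[
u_0^n(x)=\frac1n\sum_{k=n}^{2n-1}f(2^{-k}x).
\]
Since $|f(x)|\le C\min\{|x|,|x|^{-1}\}$, we have $\|u_0^n\|_{L^\infty}\le C/n$. So Theorem \ref{thrm.apriori} applies on $[0,T]$ for large $n$. As $Q$ is homogeneous of degree zero in $\xi$, we have $E(t)u_0^n(0)\to V(t)$ uniformly on $[0,T]$. By \eqref{ineq.particle}, $u^n(X^n(0,t),t)\to V(t)$ uniformly, and in particular $X^n(0,t)$ stays bounded. To conclude, note that $\|\nb u^n(t)\|_{L^\infty}\to0$ for $t>0$ by \eqref{ineq.main}.
\end{proof}

\subsection{Amplification under fast rotation}

For Fourier transforms of finite measures, the estimates of \cite{GIMM2} are uniform in $\Om$. For bounded data this fails, because inertial waves can bring the energy of a large ball into a small one.

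\begin{theorem}\label{thrm.fast}
There is $c>0$ with the following property. For every $\La\ge3$ there are $\Om$, a time $T\le\La^{-3}$ with $2+|\Om|T=\La$, and a divergence free Schwartz datum with $\|u_0\|_{L^\infty}\le1$, such that \eqref{cond.T} holds and the finite energy solution satisfies
\[
\osc u(T)\ge c\La^{3/2},\qquad\sqrt T\,\|\nb u(T)\|_{L^\infty}\ge c\La^{3/2}.
\]
\end{theorem}

\begin{proof}
First take $T=1$ and $\Om=\La-2$. The Hessian determinant of $\xi_3/|\xi|$ is $(\xi_1^2+\xi_2^2)\xi_3/|\xi|^9$, see also \cite{KLT}. Fix a real divergence free Schwartz field $f\ne0$ whose spectrum is compact and avoids both the origin and the zeros of this determinant. Then $E(-1)f$ is well defined. By stationary phase \cite[Ch.~VIII]{Stein}, $\|E(-1)f\|_{L^\infty}\le K\La^{-3/2}$, with $K$ depending only on $f$. Let
\[
u_0=\frac{\delta}{\log\La}E(-1)f,\qquad\mu=\frac{K\delta}{\La^{3/2}\log\La},
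\]
so that $\|u_0\|_{L^\infty}\le\mu$. If $\delta$ is small, independently of $\La$, then $\mu\le\La^{-3/2}$, condition \eqref{cond.T} holds, and \eqref{ineq.particle} gives
\[
\Big|u(X(z,1),1)-\frac{\delta f(z)}{\log\La}\Big|\le\frac{CK^2\delta^2}{\log\La}\qquad(z\in\R^3).
\]
Choose $z$ with $f(z)\ne f(0)$, and then fix $\delta$ small enough. The values of $u(1)$ at $X(z,1)$ and $X(0,1)$ differ by at least $c\La^{3/2}\mu$, and these points are at most $C|z|$ apart. The rescaled field $\mu^{-1}u(x/\mu,t/\mu^2)$ solves \eqref{eq.NSC} with Coriolis parameter $\Om/\mu^2$, and has the stated properties at time $\mu^2$.
\end{proof}

\end{document}
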